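\documentclass[aps,tightenlines,nofootinbib,notitlepage]{revtex4-1}
\usepackage[left=18mm,right=19mm,top=23mm,bottom=16mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\CC}{\mathbb C}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Supersaturated Quantum Memories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superoperator repeated on a $d$-level memory can supersaturate it with a $D$-level quantum message for $\max\{\lfloor d/D\rfloor^2,\,d-D\}+O(d/D)$ repetitions, and any message that lasts longer lasts forever.
\end{abstract}

\maketitle

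\section{Introduction}

\epigraph{\dots to repeat monotonously some common word, until the sound, by dint of frequent repetition, ceased to convey any idea whatever to the mind\dots}{Edgar Allan Poe, \textit{Berenice}}

Berkowitz, Donnelly and Zhu end their April Fools' paper \cite{BDZ} by proposing \emph{semantic supersaturation}.
A solution can temporarily hold more solute than equilibrium allows, so perhaps a repeated word can keep its meaning after it should have lost it.
They offer no model, theorem or example.
Here we give the proposal a precise form for quantum memories, construct examples, and determine how long the effect can last.
We make no claim about human listeners.

In our model the listener is a $d$-level system, each utterance applies the same quantum channel $\Phi$, and the meaning is an encoded quantum state that must remain perfectly recoverable.
Let $D_n$ be the largest dimension of a message that can survive $n$ repetitions, so that $\log D_n$ is the one-shot zero-error quantum capacity of $\Phi^n$.
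The sequence $D_n$ decreases to a limit $D_\infty$, which plays the role of the solubility.
We call the memory \emph{supersaturated} while $D_n>D_\infty$.\footnote{The identity channel keeps every meaning forever, but it is never supersaturated.}

The duration of this phase is an existing problem in quantum information theory.
The limit $D_\infty$ was computed by Singh, Rahaman and Datta \cite{SRD} and by Fawzi, Rahaman and Taheri \cite{FRT}.
Singh, Rahaman and Datta also proved that the zero-error classical and quantum capacities reach their limits within $d^2$ repetitions.
They showed that quadratic growth is necessary for classical messages, with an example that attains the classical scrambling bound of Akelbek and Kirkland \cite{AK}.
For quantum messages they expected the same, but left the question open.
Recent work \cite{SS} and a November 2026 review \cite{AFGK} still use the bound $d^2$, which is the best general bound we know of.
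The related quantum Wielandt inequalities \cite{Sanz,MS,Rahaman,Shitov} concern the time a primitive channel takes to reach full rank, and Refs.~\cite{Sanz,Rahaman} derive zero-error dichotomies from them.

We confirm the expectation of Ref.~\cite{SRD} and find the sharp constant: the worst-case time for the quantum capacity is $d^2/4+O(d)$.
More generally, we find the longest finite lifetime of a message of every dimension $D$, up to an error of the order of the square root of the answer.
For $D\ge\sqrt{3d}$ we find it exactly.
The upper bounds hold for all channels, with no assumption of unitality, irreducibility or invertibility.

\section{Superoperators}

\epigraph{What I tell you three times is true.}{Lewis Carroll, \textit{The Hunting of the Snark}}

Write $\Phi(\rho)=\sum_i K_i\rho K_i^\dagger$ on $\CC^d$, with $\sum_iK_i^\dagger K_i=I$.
Let $\cK$ be the span of the $K_i$, and let $\cK^n$ be the span of all products of $n$ elements of $\cK$, with $\cK^0=\CC I$.
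The noncommutative graph \cite{DSW} of $\Phi^n$ is
\begin{equation}
S_n=\spn\{A^\dagger B: A,B\in\cK^n\}.
\end{equation}
A \emph{code} is a subspace $\cC\subseteq\CC^d$, whose projector we denote by $P$.
It \emph{survives $n$ repetitions} if some channel undoes $\Phi^n$ on all states supported in $\cC$.
By the Knill--Laflamme theorem \cite{KL}, this happens if and only if
\begin{equation}\label{KL}
PS_nP=\CC P .
\end{equation}
No correction is applied between repetitions.

The following observation is from Ref.~\cite{SRD}, where it gives the bound $d^2$.

\begin{lemma}\label{chain}
We have $S_n\subseteq S_{n+1}$, and $S_{n+m}$ is spanned by the operators $R^\dagger s\tilde R$, where $s\in S_n$ and $R,\tilde R$ are products of $m$ elements of $\cK$.
If $S_n=S_{n+1}$, then $S_{n'}=S_n$ for all $n'\ge n$.
\end{lemma}

\begin{proof}
The inclusion follows from $A^\dagger B=\sum_i(K_iA)^\dagger(K_iB)$.
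The second claim follows by splitting each product of length $n+m$ into factors of lengths $n$ and $m$.
Its case $m=1$ shows that each space determines the next by a fixed rule, which gives the last claim.
\end{proof}

A code that survives $n$ repetitions therefore survives fewer.
Its \emph{lifetime} $\tau$ is the supremum of the $n$ for which \eqref{KL} holds.
Let $T(d,D)$ be the largest \emph{finite} lifetime of a $D$-dimensional code, over all channels on $\CC^d$.

\begin{theorem}\label{main}
Let $2\le D\le d$, $k=\lfloor d/D\rfloor$ and $M=\max\{k(k-1),\,d-D\}$. Then
\begin{equation}\label{sandwich}
M\le T(d,D)\le M+3(k-1).
\end{equation}
More precisely,
\begin{equation}\label{upper}
T(d,D)\le
\begin{cases}
k^2+k-2+(d-kD), & D\le k,\\[2pt]
d-D+\max\{0,\,3k-2-D\}, & D>k.
\end{cases}
\end{equation}
In particular, $T(d,D)=d-D$ whenever $D\ge 3k-2$, and hence whenever $D\ge\sqrt{3d}$.
The lifetime $M$ is attained by a channel with $D_\infty=1$.
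\end{theorem}

Since $k-1\le\sqrt M$, this gives $T(d,D)=M+O(\sqrt M)$ uniformly in $d$ and $D$.
We prove the lower bound in Section~\ref{cycles} and the upper bound in Section~\ref{structures}.

\section{Supercycles}\label{cycles}

\epigraph{Turning and turning in the widening gyre}{W.~B.~Yeats, \textit{The Second Coming}}

The two terms in $M$ come from two channels.
To show that $D_\infty=1$ for both, we use the following remark.
Suppose that $S_n$ contains the projector $\kb{x}{x}$ for every vector $x$ of an orthonormal basis.
For a nonzero code, some $P\kb{x}{x}P$ has rank one, so \eqref{KL} forces $\dim\cC=1$.

\emph{A conveyor belt.}
Let $U$ be the cyclic shift $|x\rangle\mapsto|x+1\rangle$ of the basis $|1\rangle,\dots,|d\rangle$, and let $Q=\kb{d}{d}$.
Take the Kraus operators $UQ$ and $U(I-Q)$, and the code $\cC=\spn\{|1\rangle,\dots,|D\rangle\}$.
The first $d-D$ repetitions only shift the code.
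The next one measures whether it is in its last basis state, which violates \eqref{KL}.
Thus $\tau=d-D$.
After $d$ repetitions every basis state has been tested, so $S_d$ contains every $\kb{x}{x}$ and $D_\infty=1$.

\emph{Two loops and a flux.}
Let $k\ge2$ be any integer with $kD\le d$.
We use Wielandt's digraph \cite{Wielandt}, which is also the extremal example in the classical problem \cite{AK}.
Its vertices are $0,\dots,k-1$, and its edges are $x\to x+1$ for $x<k-1$, together with $k-1\to0$ and $k-1\to1$.
It has a long loop of length $k$ and a short loop of length $k-1$.

Give a walker on this graph an internal space $\CC^D$.
Choose a diagonal unitary $Z$ such that $Z^{k-1}$ has $D$ distinct eigenvalues, and take the Kraus operators
\begin{equation}
\kb{x+1}{x}\otimes I\quad(0\le x<k-1),\qquad
\tfrac1{\sqrt2}\kb{0}{k-1}\otimes Z,\qquad
\tfrac1{\sqrt2}\kb{1}{k-1}\otimes I .
\end{equation}
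Each of the $d-kD$ remaining basis states $y$ gets its own Kraus operator $\kb{y}{y}$.
The code is $\cC=|0\rangle\otimes\CC^D$.

Consider a walk of length $n$ from $0$ to $v$ that uses the edge $k-1\to0$ exactly $a$ times and the edge $k-1\to1$ exactly $b$ times.
Its Kraus product is a positive multiple of $\kb{v}{0}\otimes Z^a$, and
\begin{equation}\label{walk}
n=v+ka+(k-1)b .
\end{equation}
Walks with different endpoints have orthogonal ranges.
Hence \eqref{KL} holds as long as $n$ and $v$ determine $a$.

Suppose that two walks with the same $n$ and $v$ have counts $(a,b)$ and $(a',b')$, with $a>a'$.
Then $k(a-a')=(k-1)(b'-b)$, and coprimality gives $b'\ge k$.
If $n\le k(k-1)$, equation \eqref{walk} now forces $v=a'=0$.
This is impossible, because a nonempty walk ending at $0$ must use the edge $k-1\to0$.
The code therefore survives $k(k-1)$ repetitions.

With one more repetition, the walker can step to $1$ and then take either $k-1$ long loops or $k$ short ones.
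This puts $\kb00\otimes Z^{k-1}$ in $S_{k(k-1)+1}$, so $\tau=k(k-1)$.

More generally, from any vertex $x$ the walker can go to $1$ and then take either $t(k-1)$ long loops or $tk$ short ones.
For large $n$, the space $S_n$ thus contains $\kb xx\otimes Z^{t(k-1)}$ for all $x$ and all $0\le t<D$.
By the Vandermonde determinant, these operators and the $\kb yy$ span all diagonal matrices.
Hence $D_\infty=1$.

Taking $k=\lfloor d/D\rfloor$ and the better of the two channels proves the lower bound in Theorem~\ref{main}.
When this $k$ is $1$, the conveyor belt suffices.

\section{Superstructures}\label{structures}

\epigraph{Let me count the ways.}{Elizabeth Barrett Browning, \textit{Sonnet 43}}

Fix a channel and a $D$-dimensional code $\cC$ with finite lifetime $\tau$, and put $k=\lfloor d/D\rfloor$.
While the code survives, products of Kraus operators must treat its $D$ levels identically.
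We show that this confines them to a space of dimension at most $k^2$.
We then show that a suitable space of products must gain a dimension at every repetition, because otherwise the code would live forever.

\emph{The reachable space.}
Let $V_j=\spn\cK^j\cC$ and $U_j=V_0+\dots+V_j$, with $U_{-1}=0$.
Let $\ell\ge0$ be the first index with $U_{\ell+1}=U_\ell$.
Since $U_{j+1}=\cC+\spn\cK U_j$, the space $U_\ell$ is invariant under $\cK$.
Restricting the Kraus operators to it gives a channel under which $\cC$ has the same lifetime.
From now on $\cK$ and $S_n$ refer to this restricted channel, whose Hilbert space $U_\ell$ has dimension at most $d$.
The numbers $d$ and $k$ keep their original values.

Define
\begin{equation}
\delta_j=\dim U_j-\dim U_{j-1},\qquad f=\sum_{j=0}^{\ell}\lfloor\delta_j/D\rfloor .
\end{equation}
We have $\delta_0=D$, all $\delta_j\ge1$ for $j\le\ell$, and $\sum_j\delta_j\le d$.
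In particular $1\le f\le k$.
Every integer $\delta\ge1$ satisfies $1\le\delta-(D-1)\lfloor\delta/D\rfloor$, and summing over $j$ gives
\begin{equation}\label{ell}
\ell+1\le d-(D-1)f .
\end{equation}

\emph{The tensor structure.}
For $j\le\tau$, let $E_j$ be the space of maps $A|_{\cC}$ with $A\in\cK^j$.
By \eqref{KL}, the equation $A^\dagger B=\langle A,B\rangle I_{\cC}$ defines an inner product on $E_j$.
The map $\psi\otimes A\mapsto A\psi$ is then an isometry of $\cC\otimes E_j$ onto $V_j$.
This is the usual decomposition into message and syndrome \cite{KL}, and it gives
\begin{equation}\label{syndrome}
V_j\cong\cC\otimes E_j,\qquad \dim E_j=\dim V_j/D\le k .
\end{equation}
If $G\in\cK^p$ and $j+p\le\tau$, then in these coordinates
\begin{equation}\label{equiv}
G|_{V_j}=I_{\cC}\otimes L_G,\qquad L_G:E_j\to E_{j+p},\quad L_GA=GA .
\end{equation}
Different $V_j$ may overlap, and their tensor structures need not agree on the overlap.
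The next count does not require them to.

\begin{lemma}\label{count}
Let $n,m\ge0$ satisfy $n+m+\ell\le\tau$, and let $R\in\cK^m$.
Put $\epsilon_j=\dim RU_j-\dim RU_{j-1}$.
Then every nonzero element of $\cK^nR$ has rank at least $D$, and
\begin{equation}\label{counteq}
\dim\cK^nR\le\sum_{j=0}^{\ell}\lfloor\epsilon_j/D\rfloor\dim E_{j+n+m}
\le k\min\{f,\lfloor(\rank R)/D\rfloor\}.
\end{equation}
\end{lemma}

\begin{proof}
A nonzero $G\in\cK^nR$ is nonzero on some $V_j$ with $j\le\ell$.
There it has the form \eqref{equiv}, so its rank is at least $D$.

Let $F_j$ be the space of elements of $\cK^nR$ that vanish on $U_j$.
Thus $F_{-1}=\cK^nR$ and $F_\ell=0$.
Fix $0\le j\le\ell$.
By \eqref{equiv}, the common kernel in $V_j$ of all $G\in F_{j-1}$ is $\cC\otimes N$, where $N\subseteq E_j$ is the common kernel of the maps $L_G$.

Each such $G$ equals $WR$ for some $W$ that vanishes on $RU_{j-1}$.
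So $\cC\otimes N$ contains the kernel of the surjection $V_j\to RU_j/RU_{j-1}$ induced by $R$.
Comparing codimensions gives $D\dim(E_j/N)\le\epsilon_j$.
The map $G\mapsto L_G$ embeds $F_{j-1}/F_j$ in the space of linear maps from $E_j/N$ to $E_{j+n+m}$.
Therefore
\[
\dim(F_{j-1}/F_j)\le\lfloor\epsilon_j/D\rfloor\dim E_{j+n+m}.
\]
Summing over $j$ proves the first inequality in \eqref{counteq}.
The second follows from \eqref{syndrome}, $\epsilon_j\le\delta_j$ and $\sum_j\epsilon_j=\rank R$.
\end{proof}

\emph{Forced growth.}
Tracking the growth of $\dim\cK^n$ when $\cK$ contains an invertible matrix is an idea of Sanz, P\'erez-Garc\'ia, Wolf and Cirac \cite{Sanz}.
We may have no invertible matrix.
However, the operators in Lemma~\ref{count} have rank at least $D$, so a factor that loses fewer than $D$ dimensions cannot annihilate them.

Let $r_a$ be the largest rank of a product of $a$ elements of $\cK$, with $r_0=\dim U_\ell$.
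Let $m\ge0$ be the first index for which $r_m-r_{m+1}<D$.
Each earlier step loses at least $D$, so
\begin{equation}\label{rm}
0\le r_m\le d-mD,\qquad m\le k .
\end{equation}
Define
\begin{equation}
h(n)=\max_{X_1,\dots,X_m\in\cK}\dim(\cK^nX_1\cdots X_m),
\end{equation}
where an empty product is $I$.
Trace preservation gives $\cK^m\ne0$, so $h(0)=1$.

We say that a property holds for \emph{generic} tuples of elements of $\cK$ if it holds on an open dense set.
A matrix whose entries are polynomials in the real and imaginary parts of the coordinates of a tuple has its maximal rank generically.
Finitely many generic conditions can be imposed at once.

\begin{lemma}\label{growth}
If $n+m+\ell\le\tau$, then $h(n+1)>h(n)$.
\end{lemma}

\begin{proof}
For a tuple $(X_0,\dots,X_m)$ put $R=X_1\cdots X_m$ and $R'=X_0\cdots X_{m-1}$, so that $X_0R=R'X_m$.
Generically,
\[
\dim\cK^nR'=h(n),\qquad \rank R'=r_m,\qquad \rank(R'X_m)=r_{m+1}.
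\]
The range of $R'X_m$ then has codimension less than $D$ in the range of $R'$.
If $W\in\cK^n$ and $WR'\ne0$, Lemma~\ref{count} gives $\rank(WR')\ge D$, and hence $WR'X_m\ne0$.
So right multiplication by $X_m$ is injective on $\cK^nR'$, and $\dim\cK^nX_0R=h(n)$.
Since $\cK^nX_0R\subseteq\cK^{n+1}R$, we obtain $h(n)\le h(n+1)$.

Suppose that equality holds.
Then for generic tuples
\begin{equation}\label{stall}
\cK^{n+1}R=\cK^nR'X_m .
\end{equation}
Let $\sigma$ be the largest dimension of $A^\dagger S_nB$ over products $A,B$ of $m$ elements of $\cK$.
Take a generic pair of tuples, and mark the second by tildes.
Then both satisfy \eqref{stall}, and $\dim R^\dagger S_n\tilde R=\sigma$.
By \eqref{stall},
\[
R^\dagger S_{n+1}\tilde R=X_m^\dagger\big(R'^\dagger S_n\tilde R'\big)\tilde X_m .
\]
The right side has dimension at most $\sigma$, while the left side contains $R^\dagger S_n\tilde R$.
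Therefore
\[
R^\dagger S_{n+1}\tilde R=R^\dagger S_n\tilde R\subseteq S_{n+m}.
\]
For each $s\in S_{n+1}$, we thus have $R^\dagger s\tilde R\in S_{n+m}$ on a dense set of pairs of tuples, and by continuity on all of them.
Lemma~\ref{chain} gives $S_{n+m+1}=S_{n+m}$, and the chain is constant from there on.
But $n+m\le\tau$, so \eqref{KL} holds at all times.
This contradicts the finiteness of $\tau$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Put $g=\min\{f,k-m\}\ge0$.
We claim that
\begin{equation}\label{tau1}
\tau\le\ell+m+kg-1 .
\end{equation}
This is clear if $\tau<\ell+m$.
Otherwise take $n=\tau-\ell-m$.
Lemma~\ref{growth} gives $h(n)\ge n+1$, while Lemma~\ref{count} and \eqref{rm} give $h(n)\le kg$.
This proves \eqref{tau1}.

Since $m\le k-g$ and $g\le f$, we have $m+kg\le k+(k-1)f$.
Combining this with \eqref{ell} and \eqref{tau1} yields
\begin{equation}\label{tau2}
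\tau\le d+k-2+(k-D)f .
\end{equation}

When $f=1$ we can do better.
In that case $\delta_j<D$ for every $j\ge1$.
Suppose that $\tau\ge\ell+1$.
Lemma~\ref{count}, applied with $n=1$ and the empty product $R=I$, gives $\dim\cK\le\dim E_1$.
Also $D\dim E_1=\dim V_1\le\dim U_1<2D$.
Hence $\dim\cK=1$ and $S_1=S_0$, which makes the lifetime infinite, a contradiction.
So $f=1$ implies $\tau\le\ell\le d-D$.

It remains to maximize \eqref{tau2} over $2\le f\le k$, a range that is empty if $k=1$.
If $D>k$, the maximum is at $f=2$ and equals $d-D+(3k-2-D)$.
If $D\le k$, it is at $f=k$ and equals $k^2+k-2+(d-kD)$.
The latter number is at least $d-D=(k-1)D+(d-kD)$, so it also covers $f=1$.
This proves \eqref{upper}.

In the first case of \eqref{upper} we have $d-kD\le D-1\le k-1$, so the bound is at most $k(k-1)+3(k-1)$.
In the second case it is at most $d-D+3(k-1)$.
This proves \eqref{sandwich}.
\end{proof}

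\section{Supersaturation}

\epigraph{Tomorrow, and tomorrow, and tomorrow}{William Shakespeare, \textit{Macbeth}}

We can now say how long a memory stays above its solubility.
Let $N(\Phi)$ be the first $n\ge0$ with $D_n=D_\infty$.
When $D_\infty=1$, this is the quantum scrambling time $q(\Phi)$ of Ref.~\cite{SRD}.

\begin{corollary}\label{time}
Every channel on $\CC^d$, $d\ge2$, has $N(\Phi)\le d^2/4+d/2-1$.
For every such $d$, some channel with $D_\infty=1$ has
\[
N(\Phi)\ge\lfloor d/2\rfloor\big(\lfloor d/2\rfloor-1\big)+1 .
\]
The largest stabilization time of the one-shot zero-error quantum capacity, and the largest finite quantum scrambling time, are therefore both $d^2/4+O(d)$.
\end{corollary}

\begin{proof}
If $D_n>D_\infty$, some code has a finite lifetime $\tau\ge n$.
Since $S_{\tau+1}$ is closed under adjoints, it contains a Hermitian operator whose compression to the code is not scalar.
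Two eigenvectors of the compression with different eigenvalues span a two-dimensional code of lifetime $\tau$.
Hence $N(\Phi)\le T(d,2)+1$.
By \eqref{upper}, this is at most $k^2+k-1$ for $d=2k$ and at most $k^2+k$ for $d=2k+1$.
Both are at most $d^2/4+d/2-1$.
The lower bound is the case $D=2$ of Theorem~\ref{main}.
\end{proof}

The theorem also limits how much a supersaturated memory can hold at a given time.

\begin{corollary}
If $n\ge d+\sqrt d$ and the memory is supersaturated after $n$ repetitions, then
\[
D_n<\frac{d}{\sqrt n-1}.
\]
Conversely, for all $d\ge2$ and $n\ge1$, some channel on $\CC^d$ has $D_\infty=1$ and
$D_n\ge\big\lfloor d/(\lceil\sqrt n\,\rceil+1)\big\rfloor$.
\end{corollary}

\begin{proof}
Put $D=D_n\ge2$ and $k=\lfloor d/D\rfloor$, so that $n\le T(d,D)$.
If $D>k$, then $k<\sqrt d$, and \eqref{upper} gives $n<d+k<d+\sqrt d$, contrary to assumption.
So $D\le k$, and \eqref{upper} gives $n\le k^2+2k-3<(d/D+1)^2$.

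For the converse, use the two-loop channel with $k=\lceil\sqrt n\,\rceil+1$ and $D=\lfloor d/k\rfloor$, for which $k(k-1)\ge n$.
If this $D$ is less than $2$, any channel with $D_\infty=1$ will do.
\end{proof}

There are thus two regimes, which meet near $D=\sqrt d$.
Up to the error in \eqref{sandwich}, a large message can do no better than to avoid the noise on a conveyor belt.
A small message lasts longer by passing through the noise many times, while the clock and the walker's position together record what happened to it.

Two questions remain open.
For $D<3k-2$ we have located $T(d,D)$ only within an interval of length at most $3(k-1)$.
Also, both of our channels keep a classical label forever, and we do not know whether a channel that eventually forgets everything can hold a qubit for a time of order $d^2$.

Semantic supersaturation therefore does occur for a suitable quantum listener, and it can last for $d^2/4+O(d)$ repetitions of the word.
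Any quantum meaning that is still perfectly recoverable after $d^2/4+d/2$ repetitions will never be lost.

\end{document}
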